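\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\title[Reversible nearest particle systems]{Invariant measures and complete
convergence for reversible nearest particle systems: removing the
attractiveness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two theorems on Spitzer's reversible nearest particle systems on
$\Z$. The first says that, under a summability condition on the birth rates,
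every invariant measure is a mixture of the empty state and the stationary
renewal measure. It needs neither attractiveness nor translation invariance.
It also covers the critical case, where the classification was known only for
attractive systems with moments of order above $6.7$. The second is the
complete convergence theorem for supercritical systems. We prove it for
non-attractive systems under the same condition, and for attractive systems
without the regularity condition required so far.
\end{abstract}

\maketitle

\section{Introduction}

We determine the invariant measures and, above the critical point, the long
time behavior of reversible nearest particle systems which need not be
attractive. In such a system on $\Z$, particles die at rate one and are born
at a rate determined by the distances to the nearest particle on each side.

These systems were introduced by Spitzer (1977), who showed that a nontrivial
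reversible measure must be the law $\nu$ of a stationary renewal process.
Whether there are other invariant measures is an old problem of the subject,
which is surveyed in Liggett (1985, Chapter VII). For attractive systems,
Liggett (1983) gave conditions under which $\nu$ is the only nontrivial
translation invariant one. Mountford (1997), in connection with question seven
of that chapter, proved complete convergence for attractive supercritical
systems satisfying a regularity condition. At the critical point, Mountford
and Wu (2008) classified the invariant measures of attractive regular systems
whose renewal law has moments of order greater than $(7+\sqrt{41})/2$. We know
of no such results without attractiveness.

Here we classify the invariant measures in the subcritical, critical and
supercritical cases at once. Our hypothesis holds, for instance, for every
summable regularly varying weight, attractive or not. Under the same
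hypothesis, supercritical systems converge from every initial configuration.
For attractive supercritical systems this hypothesis can be dropped.

Section \ref{sec:not} fixes the notation and Section \ref{sec:mot} explains
the approach. The classification, Theorem \ref{theo1}, is stated and proved in
Section \ref{sec:first}. The convergence result, Theorem \ref{theo2}, is
stated in Section \ref{sec:second} and proved in Section \ref{sec:proof}. The
last section compares them with earlier work and lists what remains open.

\section{Notation and definitions}\label{sec:not}

A configuration is a subset of $\Z$, and $\Omega$ is the set of configurations.
Intervals are intervals of integers. We write $\xi\cup x$ for $\xi\cup\{x\}$.
The letters $C,c$ denote positive constants which may change from line to line
and, unless stated otherwise, depend only on the rates.

\subsection{Standard definitions}

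Let $\beta(1),\beta(2),\ldots$ be positive numbers, and put
\[
\beta(l,r)=\frac{\beta(l)\beta(r)}{\beta(l+r)},\qquad
\beta(l,\infty)=\beta(\infty,l)=\beta(l),\qquad \beta(\infty,\infty)=0.
\]
Throughout the paper we assume that
\begin{equation}\label{standing}
\frac{\beta(n+1)}{\beta(n)}\to1,\qquad
\lambda:=\sum_{n\ge1}\beta(n)<\infty,\qquad M:=\sup_{l,r}\beta(l,r)<\infty.
\end{equation}
The first condition says that $\beta(l,r)\to\beta(l)$ as $r\to\infty$. It
implies
\begin{equation}\label{lower}
\beta(n)\ge e^{-Cn},\qquad \beta(l,r)\ge e^{-C(l\wedge r)}.
\end{equation}
Let $\beta_x(\eta)=\beta(l,r)$, where $l$ and $r$ are the distances from $x$ to
the nearest particles of $\eta\setminus\{x\}$ on the left and on the right. In
the process $(\eta_t)$, particles die at rate $1$ and an empty site $x$ becomes
occupied at rate $\beta_x(\eta_t)$. Its semigroup is $S(t)$. The system is
\emph{attractive} if $\beta(l,r)$ is non-increasing in $l$ and $r$, that is, if
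$\beta$ is log-convex.

We use the usual graphical construction (see Liggett 1985, Chapter VII). Each
site carries Poisson death marks of rate $1$, and birth marks of rate $M$ with
uniform labels in $[0,M]$. A birth mark at $x$ is effective if its label is
below $\beta_x(\eta_{t-})$. Up to any given time, the initial particles without
a death mark cut the line into independent pieces, and beyond an extreme
particle births occur at total rate $\lambda$. So the process is well defined
from every $\eta\in\Omega$. For attractive systems the construction preserves
inclusion.

\begin{lemma}\label{spont}
For each $L$ there is $\epsilon_L>0$ such that
$\Prob_\eta(\eta_1\cap[x-L,x+L]=\xi)\ge\epsilon_L$ whenever $x\in\eta$ and
$\xi\subset[x-L,x+L]$.
\end{lemma}

\begin{proof}
By (\ref{lower}), $\inf_r\beta(1,r)>0$. Ask for birth marks with labels below
this infimum which fill the interval outwards from $x$, then for one death mark
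at each of its sites outside $\xi$, and for no other mark in the interval.
\end{proof}

\subsection{Renewal measures}

For a finite nonempty $\xi=\{x_0<\dots<x_k\}$, let
$w(\xi)=\prod_{i=1}^k\beta(x_i-x_{i-1})$. Then
\begin{equation}\label{db}
w(\xi\cup x)=w(\xi)\beta_x(\xi),\qquad x\notin\xi.
\end{equation}
For $y\le z$, let $\pi_{y,z}$ be the probability proportional to $w$ on the
subsets of $[y,z]$ containing $y$ and $z$.

If $\lambda\ge1$, there is a unique $\theta\in(0,1]$ for which
$g(n):=\beta(n)\theta^n$ sums to $1$. When $g$ has finite mean, $\nu$ denotes
the law of the stationary renewal process with gap law $g$. Thus $\nu$
\emph{exists} exactly when $\lambda>1$, or $\lambda=1$ and
$\sum n\beta(n)<\infty$. It is then reversible, hence invariant (Spitzer 1977).
The system is \emph{supercritical} if $\lambda>1$ and \emph{critical} if
$\lambda=1$.

\section{Motivation}\label{sec:mot}

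This section is informal and is not used in the proofs.

\subsection{What is lost without attractiveness}

An attractive system can be compared with the one started from $\Z$, and with
systems confined to an interval. Changing one value of $\beta$ can destroy
these comparisons. The usual substitute is the entropy method of Holley and
Stroock (1977), which is designed for positive rates of short range. Here the
empty configuration is a trap and the range is long. For
$\beta(n)=\kappa n^{-p}$, a particle at distance $r$ can change a birth rate by
an amount of order $1/r$, which is not summable.

\subsection{Measuring the dependence from the nearest particle}

A particle hides everything behind it. When we look at the process through a
window, the only unknown rates are therefore those in the two gaps which cross
the boundary. Away from the boundary, we show that the total error in such a
gap is small, however long the gap is. This gives the first theorem.

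For the second one, we must prevent the particles from deserting a
neighborhood of the origin. When $\lambda>1$, the endpoint of a long gap
dissipates entropy at a fixed positive rate, which outweighs the error above.
As a result, a block in equilibrium doubles its size with a summable
probability of failure. The first block appears spontaneously, by Lemma
\ref{spont}. Splitting off a component of the kernel which produces a block
regardless of its surroundings is Doeblin's device. For chains of infinite
memory, Gallo and Garcia (2010) combine it with a continuity condition measured
from the last occurrence of a marker. In our setting the marker is a particle.

\section{First main result: the invariant measures}\label{sec:first}

\subsection{The regularity condition and the statement}

With suprema over finite values of the variables, define
\[
\beta^*(n)=\sup_{l,r\ge n}\beta(l,r),\qquad
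\omega(n)=\sup\Big\{\log\frac{\beta(l',r')}{\beta(l,r)}:\ l\wedge r=n,\
l'\ge l,\ r'\ge r\Big\}.
\]
The system is attractive if and only if $\omega\equiv0$. In general,
$0\le\omega(n)\le Cn$ by (\ref{standing}) and (\ref{lower}). Our condition is
\begin{equation}\label{R}\tag{R}
\sum_{n\ge1}(1+\omega(n))\,\beta^*(n)<\infty.
\end{equation}

\begin{theo}\label{theo1}
Assume \eqref{R}. If $\nu$ exists, the invariant probability measures are the
mixtures of $\delta_\emptyset$ and $\nu$. Otherwise $\delta_\emptyset$ is the
only one.
\end{theo}

The next proposition gives conditions which are easier to check. The one in (a)
is the customary regularity condition for attractive systems.

\begin{prop}\label{prop:suff}
Condition \eqref{R} holds in each of the following cases:
\begin{enumerate}
\item[(a)] the system is attractive and $\sum\beta(n)^2/\beta(2n)<\infty$;
\item[(b)] $\sum n\beta^*(n)<\infty$;
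\item[(c)] $\beta$ is regularly varying;
\item[(d)] $c\le\beta/\tilde\beta\le C$ for some $\tilde\beta$ satisfying
\eqref{R}.
\end{enumerate}
\end{prop}

\subsection{Entropy production in a window}

Fix a finite measure $\mu$ on $\Omega$ and a finite interval $I$. For
$\xi\subset I$ write $\mu(\xi)=\mu(\eta\cap I=\xi)$. A \emph{pair} $(\xi,x)$
consists of $x\in I$ and $\xi\subset I\setminus\{x\}$. Its birth and death
flows are
\[
a=a(\xi,x)=\int_{\{\eta\cap I=\xi\}}\beta_x(\eta)\,d\mu,\qquad
b=b(\xi,x)=\mu(\xi\cup x).
\]
The \emph{dissipation} at $x$ is $D_{I,x}=\sum_\xi(\sqrt a-\sqrt b)^2$. By the
Cauchy--Schwarz inequality it is non-decreasing in $I$, and if
$\mu(\Omega)\le1$ then
\begin{equation}\label{cs}
D_{I,x}\le\sum_\xi|a-b|\le C\sqrt{D_{I,x}},\qquad \sum_\xi|a-b|\le M+1 .
\end{equation}
For $I_n=(-n,n)$ we write $D_{n,x}$, and
$D_n=D_n(\mu)=\sum_{x\in I_n}D_{n,x}$. In this window we compare $\mu$ with
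$\pi_n(\xi):=\pi_{-n,n}(\xi\cup\{-n,n\})$. Put
$a^0=\mu(\xi)\beta_x(\xi\cup\{-n,n\})$. By (\ref{db}), the function
$\varphi(\xi)=\log(\mu(\xi)/\pi_n(\xi))$ satisfies
\begin{equation}\label{incr}
\varphi(\xi\cup x)-\varphi(\xi)=\log(b/a^0).
\end{equation}
For $K\ge1$, let $\partial_n=\{x\in I_n:n-|x|\le K\}$, and let $V_n$ be the
event that $\eta$ misses $[n-K,n)$ or misses $(-n,-n+K]$.

\begin{lemma}\label{flux}
Assume \eqref{R}. There is a bounded sequence $\varepsilon(K)\to0$ with the
following property. If $\mu(\Omega)\le1$, $n>K$, and $\cF$ is a set of pairs in
$I_n$ with $a^0>0$ and $b>0$, then
\[
\sum_{\cF}(a-b)\log\frac{b}{a^0}\le-\sum_{\cF}(\sqrt a-\sqrt b)^2
+\varepsilon(K)\mu(V_n)+CK\sum_{x\in\partial_n}D_{n,x}^{1/4}.
\]
\end{lemma}

\subsection{Proofs of the results of this section}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
In case (a), $\omega=0$ and $\beta^*(n)=\beta(n,n)$. Case (b) follows from
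$\omega(n)\le Cn$. In case (c), $\beta(l\vee r)/\beta(l+r)$ is bounded above and
below, so $\beta(l,r)$ is comparable to $\beta(l\wedge r)$. The index is at most
$-1$, so Potter's bounds give $\beta(n')\le C\beta(n)$ for $n'\ge n$. Hence
$\omega$ is bounded and $\beta^*\le C\beta$. In case (d),
$\beta^*\le C\tilde\beta^*$ and $\omega\le\tilde\omega+C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flux}]
Write $\beta_x(\xi\cup\{-n,n\})=\beta(l,r)$. On $\{\eta\cap I_n=\xi\}$ the true
rate is $\beta(l',r')$ with $l'\ge l$ and $r'\ge r$. Therefore
$a\le e^{\omega(l\wedge r)}a^0$.

Suppose first that $x\in\partial_n$, so that $l\wedge r\le K$. If $a\ge b$, then
$(a-b)\log(b/a^0)\le CK|a-b|$. If $a<b$, then $\log v\le\sqrt v$ gives
\[
(a-b)\log\frac b{a^0}\le(b-a)\log\frac{a^0}{b-a}\le\sqrt{|a-b|\,a^0}.
\]
Also $(\sqrt a-\sqrt b)^2\le|a-b|$ and $\sum_\xi a^0\le M$. By (\ref{cs}), the
sum over $\xi$ of $(a-b)\log(b/a^0)+(\sqrt a-\sqrt b)^2$ is at most
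$CKD_{n,x}^{1/4}$.

Now let $x\notin\partial_n$. Applying $\log v\le2(\sqrt v-1)$ to $b/a$ and to
$a^0/b$, we obtain
\[
(a-b)\log\frac b{a^0}\le-(\sqrt a-\sqrt b)^2-(\sqrt{a^0}-\sqrt b)^2+\Delta,
\qquad\Delta:=a\log\frac a{a^0}-a+a^0 .
\]
Moreover $\Delta\le(1+\omega(l\wedge r))|a-a^0|$. So it suffices to prove that,
for every $\eta$,
\begin{equation}\label{far}
\sum_{x\in I_n\setminus(\partial_n\cup\eta)}(1+\omega(l\wedge r))\,
|\beta(l',r')-\beta(l,r)|\le\varepsilon(K){\bf 1}_{V_n}(\eta).
\end{equation}
A term vanishes if $\xi=\eta\cap I_n$ has particles on both sides of $x$. In
particular the sum vanishes outside $V_n$. Fix $L\le K$. If $\xi\ne\emptyset$
and $x>\max\xi$, then $l'=l$ and $r'\ge r>K$. Since $l+r$ is the same for all
these $x$, each value of $l\wedge r$ occurs at most twice. These sites
contribute at most
\[
\sum_{l\le L}(1+\omega(l))\sup_{r,r'>K}|\beta(l,r')-\beta(l,r)|
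+2\sum_{j>L}(1+\omega(j))\beta^*(j).
\]
The same holds for $x<\min\xi$. If $\xi=\emptyset$, then $l\wedge r>K$ in every
term and the second sum is already a bound. Letting $K\to\infty$ and then
$L\to\infty$ proves (\ref{far}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $\mu\neq\delta_\emptyset$ be invariant. After subtracting a multiple of
$\delta_\emptyset$ and normalizing, we may assume that $\mu$ has no atom at the
empty configuration. We must show that $\nu$ exists and that $\mu=\nu$. By Lemma
\ref{spont}, every cylinder has positive measure.

\emph{Step 1: detailed balance.} The generator applied to the local function
$\varphi$ has mean zero. By (\ref{incr}), this reads
$\sum(a-b)\log(b/a^0)=0$, the sum running over all pairs in $I_n$. Lemma
\ref{flux} gives
\[
D_n\le\varepsilon(K)+CK\sum_{x\in\partial_n}D_{n,x}^{1/4}.
\]
With $K=1$ we see that $D_n$ is bounded. The increasing limits
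$D_{\infty,x}=\lim_nD_{n,x}$ are thus summable, and tend to $0$ as
$|x|\to\infty$. Letting $n\to\infty$ with $K$ fixed gives
$\sum_xD_{\infty,x}\le\varepsilon(K)$ for every $K$. Hence $a=b$ for all pairs
in all windows. Equivalently, for every event $A$ which does not depend on the
site $x$,
\begin{equation}\label{rev}
\mu(A\cap\{x\in\eta\})=\int_{A\cap\{x\notin\eta\}}\beta_x(\eta)\,d\mu .
\end{equation}

\emph{Step 2: there is no extreme particle.} Let $p(x)=\mu(\max\eta=x)$. Taking
$A=\{\eta\cap(x,\infty)=\emptyset\}$ in (\ref{rev}) gives
$p(x)=\sum_l\beta(l)p(x-l)$. Suppose that $p\not\equiv0$. Summing over $x$ gives
$\lambda=1$, and then the equation fails at the leftmost point where $p$ is
maximal. So $p\equiv0$. By symmetry, $\mu$-almost every configuration is
unbounded in both directions.

\emph{Step 3: identification.} By (\ref{db}) and (\ref{rev}) there are numbers
$h(y,z)>0$, $y\le z$, such that
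\[
\mu(\eta\cap[y,z]=\xi)=h(y,z)\,w(\xi)\qquad\text{whenever }\{y,z\}\subset\xi\subset[y,z].
\]
Fix $y$ and write $h(z)=h(y,z)$. Decomposing according to the first particle
after $z$ gives $h(z)=\sum_l\beta(l)h(z+l)$. We solve this equation by the
argument of the Choquet--Deny theorem. Let
$\rho=\sup_{z\ge y}h(z+1)/h(z)\le1/\beta(1)$. The function
$k(z)=\rho h(z)-h(z+1)$ is a non-negative solution of the same equation, so
$k(z+j)\le\beta(1)^{-j}k(z)$. Choose $z_i$ with $k(z_i)/h(z_i)\to0$. By
induction on $j$, $h(z_i+j)/h(z_i)\to\rho^j$, and Fatou's lemma gives
$\sum\beta(l)\rho^l\le1$. On the other hand, for every $z\ge y$,
\[
h(z)=\sum_l\beta(l)h(z+l)\le h(z)\sum_l\beta(l)\rho^l .
\]
Thus equality holds, $\sum\beta(l)\rho^l=1$, and $h(z+1)=\rho h(z)$. By
(\ref{standing}) the series diverges for $\rho>1$. Hence $\lambda\ge1$ and
$\rho=\theta$.

We have shown that $h(y,z)=h(y,y)\theta^{z-y}$. By symmetry,
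$h(y,z)=h(z,z)\theta^{z-y}$ too, so $h(y,y)$ is a constant $q$. Almost surely,
exactly one pair of consecutive particles satisfies $y\le0<z$. This gives
$q\sum_llg(l)=1$, so $\nu$ exists. It agrees with $\mu$ on the events
$\{\eta\cap[y,z]=\xi\}$ above, and these determine a measure carried by
configurations which are unbounded in both directions.
\end{proof}

\section{Second main result: complete convergence}\label{sec:second}

\subsection{Good measures}

From now on $\lambda>1$. Let $u$ be the renewal sequence of $g$. Then
$\pi_{y,z}(\xi)$ is the product of $g$ over the gaps of $\xi$, divided by
$u(z-y)$. By the renewal theorem, $c\le u\le1$ and $u$ has a positive limit.
Since $g(n+1)/g(n)\to\theta<1$, the following facts are immediate:
\begin{gather}
\pi_{y,z}(\xi)\ge e^{-C(z-y)},\qquad\sum_{j\ge k}g(j)\le Cg(k),\label{f1}\\
\pi_{y,z}(\xi\cap J=\emptyset)\le C\sum_{j>|J|}jg(j)\le Ce^{-c|J|}
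\quad\text{for every interval }J\subset[y,z],\label{f2}\\
\pi_{y,z}\to\nu\quad\text{weakly as }y\to-\infty,\ z\to+\infty.\label{f3}
\end{gather}

A probability measure on $\Omega$ is \emph{$L$-good} if it is a countable
mixture of measures under each of which, for some $y\le-L$ and $z\ge L$, the law
of $\eta\cap[y,z]$ is $\pi_{y,z}$. Nothing is assumed about the rest of $\eta$,
which may be correlated with $\eta\cap[y,z]$. Let $\cG_L$ be the set of $L$-good
measures. We shall see that, when $L$ is large, an $L$-good measure evolves into
one which is close to being $L'$-good, with $L'\to\infty$ as time grows.

\subsection{Statement of the theorem}

\begin{theo}\label{theo2}
Let $\lambda>1$, and assume either that \eqref{R} holds or that the system is
attractive. Then, for every $\eta\in\Omega$,
\[
\delta_\eta S(t)\ \longrightarrow\ (1-\sigma(\eta))\,\delta_\emptyset
+\sigma(\eta)\,\nu\qquad\text{weakly as }t\to\infty,
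\]
where $\sigma(\eta)=\Prob_\eta(\eta_t\ne\emptyset\text{ for all }t)$.
\end{theo}

\begin{coro}
Under the same assumptions, $\delta_\eta S(t)\to\nu$ for every infinite $\eta$,
and the extremal invariant measures are $\delta_\emptyset$ and $\nu$.
\end{coro}

Indeed, an infinite configuration never becomes empty. The second statement
follows by integrating the theorem against an invariant measure.

\section{Proof of Theorem \ref{theo2}}\label{sec:proof}

The proof has four parts. In Section \ref{sec:ineq} we show that long gaps
dissipate, and deduce a Poincar\'e inequality. In Section \ref{sec:good} we
show that a measure with small dissipation is almost good, and that good
measures stay good for a while. Section \ref{sec:step} passes from one scale to
the next, and Section \ref{sec:end} concludes. The first two parts use neither
\eqref{R} nor attractiveness.

\subsection{Two inequalities}\label{sec:ineq}

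The first one rests on the tree of births and deaths at an extreme particle,
which is familiar from the study of finite systems (Griffeath and Liggett 1982).

\begin{lemma}\label{hardy}
Let $\mu$ be a finite measure, $I$ a finite interval, and $v-1\in I$. Let $t_j$
be the measure of the event that $\eta\cap I$ has a particle to the left of $v$
but none in $[v-j,v)$. Let $D^*$ be the sum of $(\sqrt a-\sqrt b)^2$ over the
pairs with $\xi\neq\emptyset$ and $\min\xi<x<v$. Then
\[
t_j\le C\big(e^{-cj}\mu(\Omega)+D^*\big),\qquad j\ge0.
\]
The mirror image of this statement also holds.
\end{lemma}

\begin{proof}
Since $\lambda>1$, there are $\ell$, $j_0$ and $\rho>1$ with
$\sum_{l\le\ell}\inf_{r>j_0}\beta(l,r)\ge\rho^2$. Let $j\ge j_0$. Consider the
pairs $(\xi,z+l)$, where $\xi$ is counted in $t_{j+\ell}$, $z$ is its last
particle before $v$, and $1\le l\le\ell$. The site $x=z+l$ has no particle
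within distance $j$ on its right, so $\sum a\ge\rho^2t_{j+\ell}$. The sets
$\xi\cup x$ are distinct, because $x$ is their last particle before $v$, and
they are counted in $t_j$. So $\sum b\le t_j$. The triangle inequality in
$\ell^2$ gives
\[
\rho\sqrt{t_{j+\ell}}\le\sqrt{t_j}+\sqrt{D^*}.
\]
Iterate this inequality and use that $t_j$ is non-increasing.
\end{proof}

For a function $f$ on the support of $\pi=\pi_{0,n}$, put
\[
\cE_x(f)=\sum_{\xi\not\ni x}\pi(\xi\cup x)\big(f(\xi\cup x)-f(\xi)\big)^2,
\qquad\cE(f)=\sum_{0<x<n}\cE_x(f).
\]
Let $\gamma(t)<\infty$ be the smallest constant such that
$\Var_\pi f\le\gamma(t)\cE(f)$ for all $f$ and all $n\le t$. The following rough
bound is enough for us. We obtain it by bisection, as in Cancrini, Martinelli,
Roberto and Toninelli (2008). For attractive regular systems in infinite volume,
Liggett (1989) proved that there is a spectral gap.

\begin{lemma}\label{poincare}
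$\gamma(n)\le Cn^{1/40}$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1/6)$ and an integer $s$ such that
$(1+1/s)/(1-6\delta)<(3/2)^{1/40}$. Let $k$ be large in terms of $\delta$, and
$n$ large in terms of $k$ and $s$. In this proof, expectations and norms refer
to $\pi$, and $\E f=0$, $\|f\|=1$.

Take $[p,q]\subset[n/3,2n/3]$ with $q=p+3k$. Let $Y$ be the first particle in
$[p,n]$ and $Z$ the last one in $[0,q]$. Let $\cA$ and $\cB$ be the
$\sigma$-fields generated by $\xi\cap[0,Y]$ and $\xi\cap[Z,n]$. Given $\cA$, the
law on $[Y,n]$ is $\pi_{Y,n}$. Given $\cB$, the law on $[0,Z]$ is $\pi_{0,Z}$.
Hence
\begin{equation}\label{up}
\E\Var(f|\cA)+\E\Var(f|\cB)\le\gamma(2n/3)\Big(\cE(f)+\sum_{p<x<q}\cE_x(f)\Big).
\end{equation}

To bound the left side from below, let $G=\{Y<p+k\}$, $G'=\{Z>q-k\}$,
$F={\bf 1}_G\E[f|\cA]$ and $F'={\bf 1}_{G'}\E[f|\cB]$. For atoms $A\subset G$ of
$\cA$ and $B\subset G'$ of $\cB$, on which $Y=y$ and $Z=z$,
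\[
\frac{\pi(A\cap B)}{\pi(A)\pi(B)}=\frac{u(z-y)\,u(n)}{u(n-y)\,u(z)}
\in[1-\delta,1+\delta],
\]
since all four arguments are at least $k$. Thus
$|\E FF'-\E F\,\E F'|\le\delta$. By (\ref{f2}),
$|\E F|=|\E[f;G^c]|\le\pi(G^c)^{1/2}\le\sqrt\delta$, and likewise for $F'$. So
$\E FF'\le2\delta$. The number $W=\|F\|^2+\|F'\|^2$ satisfies
\[
W=\E[f(F+F')]\le\|F+F'\|\le\sqrt{W+4\delta},
\]
and therefore $W\le1+4\delta$.

Apply Lemma \ref{hardy} to $\mu=f^2\pi$ with $I=[0,n]$, $v=p+k$ and $j=k$. By
(\ref{db}), $D^*\le\cE(f)$, so $\E[f^2;G^c]\le\delta+C\cE(f)$. The same holds
for $G'$. Since $\|\E[f|\cA]\|^2\le\|F\|^2+\E[f^2;G^c]$, and similarly for
$\cB$, the left side of (\ref{up}) is at least $1-6\delta-C\cE(f)$.

Averaging over $s$ disjoint choices of $[p,q]$ gives
\[
1-6\delta\le\big((1+1/s)\gamma(2n/3)+C\big)\cE(f).
\]
The lemma follows by induction on $n$.
\end{proof}

\subsection{Recognizing and keeping good measures}\label{sec:good}

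When \eqref{R} holds, let $\dist(m,m')$ be the total variation distance, that
is, the infimum of $\Prob(\eta\ne\eta')$ over couplings of $m$ and $m'$. When
\eqref{R} fails, so that the system is attractive, let it be the infimum of
$\Prob(\eta\not\supset\eta')$. In both cases $\dist$ satisfies the triangle
inequality, does not increase under $S(t)$, and is at most the total variation
distance. The next two lemmas are proved in total variation.

\begin{lemma}\label{recog}
Let $m$ be a probability measure, and let $\mu\le m$ be a measure giving no mass
to $\{\eta\cap I_n=\emptyset\}$. Then
\[
\dist(m,\cG_{n/2})\le1-\mu(\Omega)
+C\big(e^{-cn}+D_n(\mu)+n^{1/80}D_n(\mu)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Decompose $\mu$ according to the extreme particles $y\le z$ of $\eta\cap I_n$.
By Lemma \ref{hardy}, the components with $y>-n/2$ or $z<n/2$ have total mass at
most $C(e^{-cn}+D_n)$. For any other component, let $\alpha_{y,z}$ be its mass,
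and let $f_{y,z}$ be the density of its normalized restriction to $[y,z]$ with
respect to $\pi_{y,z}$. By (\ref{db}),
$\sum\alpha_{y,z}\cE(\sqrt{f_{y,z}})\le D_n$.

The total variation distance between $f\pi$ and $\pi$ is at most
$(1-(\pi\sqrt f)^2)^{1/2}=(\Var_\pi\sqrt f)^{1/2}$. Use an optimal coupling to
replace $\eta\cap[y,z]$, in each of these components, by a sample of
$\pi_{y,z}$. By the Cauchy--Schwarz inequality, the total cost is at most
$(\gamma(2n)D_n)^{1/2}$. Replace the remaining mass of $m$ by any good measure,
and apply Lemma \ref{poincare}.
\end{proof}

The moving markers in the next proof are analogous to the distinguished zero of
Aldous and Diaconis (2002).

\begin{lemma}\label{cone}
If $m\in\cG_L$, then $\dist(mS(t),\cG_{L/2})\le Ct/L$.
\end{lemma}

\begin{proof}
We may assume that $\eta_0\cap[Y_0,Z_0]$ has law $\pi_{Y_0,Z_0}$ for
deterministic $Y_0\le-L$ and $Z_0\ge L$. When the particle at $Y_t$ dies, move
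$Y_t$ to the next particle on its right. Move $Z_t$ to the left in the same way,
and stop when the markers meet. Then $\zeta_t=\eta_t\cap[Y_t,Z_t]$ is a Markov
chain, whose rates do not involve the outside. Flips between the markers
preserve $\pi_{y,z}$, so its generator $Q$ satisfies, for $y<z$,
\[
\pi_{y,z}Q=\sum_{j=1}^{z-y}\frac{g(j)u(z-y-j)}{u(z-y)}
\big(\pi_{y+j,z}+\pi_{y,z-j}-2\pi_{y,z}\big).
\]
It follows that, given $(Y_t,Z_t)$, the law of $\zeta_t$ is $\pi_{Y_t,Z_t}$.
Moreover $(Y_t,Z_t)$ has the law at time $t$ of a chain whose jumps of size $j$
have rate at most $Cg(j)$. The mean displacement of the markers is at most $Ct$,
and Markov's inequality concludes the proof.
\end{proof}

\subsection{From one scale to the next}\label{sec:step}

Let $N$ be a large integer and $T=N^{11/10}$. Call $[-N,N]$ the \emph{core}, and
let $\tau$ be the first time $t\ge0$ at which it is empty. For $n>N$, put
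\[
\mu_t=\Prob(\eta_t\in\cdot\,,\ \tau>t),\qquad
H_n(t)=\sum_{\xi\subset I_n}\mu_t(\xi)\log\frac{\mu_t(\xi)}{\pi_n(\xi)}.
\]
By (\ref{f1}), $-1\le H_n(t)\le Cn$.

\begin{lemma}\label{balance}
Assume \eqref{R}, and let $R\in\{2N,16N\}$. For every initial law there is
$n\in[R,2R]$ such that
\begin{equation}\label{bal}
\int_0^TD_n(\mu_t)\,dt+N\,\Prob(0<\tau\le T)\le C\big(H_n(0)^++N^{9/10}\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mu_0\ne0$. The construction in Lemma \ref{spont} then shows
that $\mu_t(\xi)>0$ for all $t>0$ and all $\xi$ meeting the core. So $H_n$ is
continuous, and locally absolutely continuous for $t>0$.

Let $\cF$ be the set of pairs for which $\xi$ meets the core. Let $E$ be the set
of $\xi\subset I_n$ with exactly one particle in the core. The killing rate is
$\kappa=\mu_t(E)=-\frac{d}{dt}\Prob(\tau>t)$. The pairs outside $\cF$ have
$a=0$, and they contribute exactly $\kappa$ to $D_n$. The forward equation and
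(\ref{incr}) give, for almost every $t$,
\begin{equation}\label{deriv}
H_n'=\sum_{\cF}(a-b)\log\frac b{a^0}
+\sum_{\xi\in E}\mu_t(\xi)\Big(\log\frac{\pi_n(\xi)}{\mu_t(\xi)}-1\Big).
\end{equation}
For any $A>0$, the last sum is at most $e^A\pi_n(E)-A\kappa$, because
$\log v\le v-1$. By (\ref{f2}), $\pi_n(E)\le Ce^{-cN}$. Taking for $A$ a small
multiple of $N$, we bound that sum by $Ce^{-cN}-cN\kappa$.

For the first sum, apply Lemma \ref{flux} with $K=\lceil\log^2N\rceil$. The
window is not empty under $\mu_t$, so Lemma \ref{hardy} gives
$\mu_t(V_n)\le C(e^{-cK}+D_n)$. Since $\varepsilon(K)\to0$, we obtain, for large
$N$ and all $n\in[R,2R]$,
\begin{equation}\label{diff}
H_n'+\tfrac12D_n+cN\kappa\le CK\sum_{x\in\partial_n}D_{n,x}^{1/4}+\frac1N .
\end{equation}
By (\ref{cs}), the right side is at most $CK^2$. Integrating with $n=2R$ gives
$\int_0^TD_{2R}\,dt\le CK^2T$.

Now $D_{n,x}\le D_{2R,x}$, and each site belongs to $\partial_n$ for at most $K$
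values of $n$. By H\"older's inequality, the average over $n\in[R,2R]$ of the
time integral of the first term on the right of (\ref{diff}) is at most
\[
\frac{CK^2}{R}\sum_{x\in I_{2R}}\int_0^TD_{2R,x}^{1/4}\,dt
\le\frac{CK^2}{R}(RT)^{3/4}(K^2T)^{1/4}\le N^{9/10}.
\]
Choose an $n$ which does no worse than the average, and integrate (\ref{diff}).
\end{proof}

\begin{prop}\label{step}
Under the assumptions of Theorem \ref{theo2}, let $N$ be large and
$m\in\cG_{4N}$.
\begin{enumerate}
\item[(i)] For every $t\le T$, $\dist(mS(t),\cG_{N/2})\le CN^{-1/80}$.
\item[(ii)] For some $s\in[T/2,T]$, $\dist(mS(s),\cG_{8N})\le CN^{-1/80}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof under \eqref{R}]
Let $n\le4N$ and $\emptyset\ne\xi\subset I_n$. Put $k_-=n+\min\xi$ and
$k_+=n-\max\xi$, and let $g(\xi)$ be the product of $g$ over the gaps of $\xi$.
Summing over the nearest particles outside $I_n$ and using (\ref{f1}), we get
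\begin{equation}\label{init}
m(\xi)\le Cg(\xi)\sum_{i\ge k_-}g(i)\sum_{j\ge k_+}g(j)\le C\pi_n(\xi).
\end{equation}
So $H_n(0)\le C$. Also $\Prob(\tau=0)\le Ce^{-cN}$ by (\ref{f2}). Lemma
\ref{balance} with $R=2N$ provides $n\ge2N$ such that
\begin{equation}\label{persist}
\Prob(\tau\le T)\le CN^{-1/10},\qquad\int_0^TD_n(\mu_t)\,dt\le CN^{9/10}.
\end{equation}

If $t\le N^{19/20}$, then (i) follows from Lemma \ref{cone}. Otherwise
(\ref{persist}) gives $s\in[t-N^{19/20},t]$ with $D_n(\mu_s)\le CN^{-1/20}$. By
Lemma \ref{recog}, $\dist(mS(s),\cG_N)\le CN^{-1/80}$. Lemma \ref{cone} carries
this from time $s$ to time $t$, with $\cG_{N/2}$ in place of $\cG_N$, at an
extra cost $CN^{-1/20}$.

For (ii), use Lemma \ref{balance} with $R=16N$ and the bound $H_n(0)\le CN$. We
find $n\ge16N$ and $s\in[T/2,T]$ with $D_n(\mu_s)\le CN/T=CN^{-1/10}$. Conclude
by Lemma \ref{recog} and the first inequality of (\ref{persist}).
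\end{proof}

\begin{proof}[Proof for attractive systems without \eqref{R}]
For $n\in\{2N,16N\}$, let $\eta^n_t$ start from $\eta_0\cap I_n$, with births
outside $I_n$ suppressed. Then $\eta^{2N}_t\subset\eta^{16N}_t\subset\eta_t$.
Define $\tau$, $\mu_t$ and $H_n$ from $\eta^n_t$, replacing $\pi_n$ by the
measure
\[
\pi^\circ_n(\xi)=\theta^{2n}w(\xi)=\theta^{k_-+k_+}g(\xi),\qquad
\emptyset\ne\xi\subset I_n .
\]
Its total mass is at most $C$, and $\pi^\circ_n(\xi)\ge c\pi_n(\xi)$ because
$g(k)\le\lambda\theta^k$. So $-C\le H_n\le Cn$, and $H_{2N}(0)\le C$ by
(\ref{init}). If $\xi\in E$, then $\xi$ misses $[1,N]$ or $[-N,-1]$. Either
$k_-$ or $k_+$ then exceeds $N$, or a gap of $\xi$ covers that interval. Hence
$\pi^\circ_n(E)\le Ce^{-cN}$.

By (\ref{db}), formula (\ref{deriv}) now holds with $\pi_n^\circ$ for $\pi_n$
and with $a$ for $a^0$. Since $(a-b)\log(b/a)\le-(\sqrt a-\sqrt b)^2$, we get
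$H_n'+D_n+cN\kappa\le Ce^{-cN}$. So (\ref{bal}) holds for both values of $n$,
and (\ref{persist}) holds for $\eta^{2N}$. Its first inequality also holds for
the larger process $\eta^{16N}$. The last two paragraphs of the previous proof
now apply, with Lemma \ref{recog} used for the law of $\eta^n_s$. As
$\eta_s\supset\eta_s^n$, the resulting bounds on $\dist$ hold for $mS(s)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{theo2}}\label{sec:end}

Let $N$ be large, $m_0\in\cG_{4N}$ and $N_j=2^jN$. Part (ii) of Proposition
\ref{step} produces, inductively, times
$s_j\in[\frac12N_j^{11/10},N_j^{11/10}]$ and measures
$m_{j+1}\in\cG_{4N_{j+1}}$ with $\dist(m_jS(s_j),m_{j+1})\le CN_j^{-1/80}$. If
$s_0+\dots+s_{j-1}\le t<s_0+\dots+s_j$, part (i) and the triangle inequality
give
\begin{equation}\label{all}
\dist(m_0S(t),\cG_{N_j/2})\le C\sum_{i\le j}N_i^{-1/80}\le CN^{-1/80}.
\end{equation}
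Here $j\to\infty$ as $t\to\infty$.

Let $f:\Omega\to[0,1]$ be local and increasing. We claim that
\begin{equation}\label{lim}
\limsup_{t\to\infty}|m_0S(t)f-\nu f|\le CN^{-1/80},\qquad
\sup_t\Prob_{m_0}(\eta_t=\emptyset)\le CN^{-1/80}.
\end{equation}
The second bound holds because good measures do not charge $\emptyset$. Under
\eqref{R}, the first one follows from (\ref{all}) and (\ref{f3}). Without
\eqref{R}, these give only the lower bound on $m_0S(t)f$. In that case the
process is dominated by the one in which all sites outside $I_n$ are kept
occupied. The law of the latter on $I_n$ converges to $\pi_n$, and
$\pi_n\to\nu$. This gives the upper bound. By translation invariance,
(\ref{lim}) also holds for every translate of a $4N$-good measure.

Put $L=4N$. For $\eta\ne\emptyset$, let $x$ be the particle closest to the
origin, taking the right one in case of a tie. By Lemma \ref{spont},
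\[
\delta_\eta S(1)=\epsilon_L\,m_\eta+(1-\epsilon_L)\,m'_\eta,
\]
where $m'_\eta$ is a probability measure and
\[
m_\eta=\sum_\xi\pi_{x-L,x+L}(\xi)\,
\Prob_\eta\big(\eta_1\in\cdot\,\big|\,\eta_1\cap[x-L,x+L]=\xi\big)
\]
is a translate of an $L$-good measure. Realize the chain
$(\eta_k)_{k\ge0}$ by tossing, at each step taken from a nonempty
configuration, an independent coin with success probability $\epsilon_L$. After
a success the next state is drawn from $m_{\eta_k}$, and otherwise from
$m'_{\eta_k}$. Let $p$ be the probability that a success ever occurs.

The probability that $\eta_k\ne\emptyset$ with no success in the first $k$ steps
is at most $(1-\epsilon_L)^k$. Given the time of the first success and the
corresponding site $x$, the next state has for law a translate of an $L$-good
measure. Apply (\ref{lim}) to each of these countably many laws. Dominated
convergence gives
\[
\limsup_{t\to\infty}\big|\delta_\eta S(t)f-(1-p)f(\emptyset)-p\,\nu f\big|
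\le CN^{-1/80},\qquad|p-\sigma(\eta)|\le CN^{-1/80}.
\]
Let $N\to\infty$. Increasing local functions span all local functions, so the
theorem is proved.\qed

\section{Conclusion}

For attractive systems, \eqref{R} is exactly the condition
$\sum\beta(n)^2/\beta(2n)<\infty$. Theorem \ref{theo1} thus removes both the
attractiveness and the moment assumption from the classification of Mountford
and Wu (2008). For the critical system with $\beta(n)=\kappa n^{-p}$, their
moment assumption requires $p>7.7$. Our result holds for all $p>1$: there are
two extremal invariant measures if $p>2$, and only one if $p\le2$.

Theorem \ref{theo2} extends the theorem of Mountford (1997) in two directions.
It covers non-attractive systems, such as those obtained from a regular
attractive one by changing finitely many values of $\beta$. It also covers
attractive systems which violate \eqref{R}. An example is
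$\beta(n)=\sum_k\alpha_ke^{-n/k}$, with $\alpha_k>0$ decreasing fast enough. One
can arrange that the $k$th term dominates at both $n$ and $2n$ for more than
$1/\alpha_k$ values of $n$, and at these values $\beta(n,n)\ge\alpha_k/3$.

Some questions are left open. We do not treat non-attractive systems which
violate \eqref{R}, nor critical attractive ones which violate it. Does Theorem
\ref{theo1} hold under (\ref{standing}) alone? We also prove no convergence as
$t\to\infty$ when $\lambda\le1$. Mountford (2002) showed, under regularity and
high moment assumptions, that critical systems started from a nontrivial
ergodic translation invariant law converge to $\nu$. Is a finite mean enough
for this?

\end{document}
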